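\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Quantized Persistent Currents From the Zeeman Coupling\\
in Interacting and Disordered Spin-Orbit Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an odd number $M$ of electrons on a one-dimensional ring with spin-orbit interaction, arbitrary disorder and an arbitrary spin-independent interaction. When the Aharonov-Casher flux is a quarter of the flux quantum, we prove that the energy is lowest exactly at magnetic flux $\pm1/4$, and that the spin of the ground state there is fixed by $M$ modulo 4. It follows that the current induced by a weak Zeeman coupling, averaged between these two fluxes, is quantized. Its magnitude is $2e/h$ times the Zeeman splitting along the spin-orbit axis, and its direction reverses between $M=4N+1$ and $4N+3$. Strongly repulsive Hubbard rings show that neither the average nor the condition on the Aharonov-Casher flux can be dropped in general. If one bond of the ring is weak enough, we prove that both can be dropped.
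\end{abstract}

\maketitle

A phase-coherent ring threaded by an Aharonov-Bohm (AB) flux carries a current in equilibrium \cite{bil}. This current depends on the disorder and on the electron-electron interaction in ways that are hard to compute, and even its direction varies with the particle number. One would therefore like to know which of its features are independent of such details, especially when the electron spin is coupled to the orbital motion.

Meir {\it et al}.\ showed that in one dimension the spin-orbit (SO) interaction acts as a spin-dependent flux \cite{meir}, the Aharonov-Casher (AC) flux. For an odd number $M$ of electrons the ground level at zero AB flux is Kramers degenerate, and Kravtsov and Zirnbauer studied the current that appears when the flux splits it \cite{kz}. Qian, Yi and Su \cite{qys} then solved a clean ring of free electrons and found that the Zeeman coupling acts differently. It induces a current at zero flux whose direction reverses between $M=4N+1$ and $4N+3$, while the response to the flux has the same sign in both cases. We call this reversal the parity rule. They argued that it survives disorder, and left the effect of the interaction open. Free Rashba rings have since been analyzed in detail \cite{rashba}. Clean interacting rings with SO interaction have been treated by the Bethe ansatz \cite{fk} and by bosonization \cite{pg}, and for odd $M$ the energy minima of clean rings are known to lie near a quarter of the flux quantum \cite{fk,ew}.

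The results that hold for every interaction and disorder do not reach this problem. Leggett's theorem \cite{leggett} concerns spinless fermions. Nakano \cite{nakano1} and Waintal {\it et al}.\ \cite{waintal} located the energy minimum when the two spin populations have the same parity, which excludes odd $M$. For odd $M$, Nakano proved that the minimum is at quarter flux in a free half-filled lattice without site potentials, and showed that such potentials can move it \cite{nakano2}. The Lieb-Mattis theorem \cite{lm}, which would fix the spin of the ground state, requires an open chain.

Our aim is to establish the parity rule for interacting, disordered rings and to find its limits. The main result, Eq.~(\ref{main}), gives the magnitude of the flux-averaged Zeeman-induced current as well as its direction, and neither depends on the interaction or the disorder. We first recall how the SO interaction and the Fermi statistics reduce to two boundary phases. Next we prove a strict ordering of the spin sectors, on a lattice and in the continuum. An AC flux of $1/4$ cancels the parity mismatch between the two spin species, so that this ordering determines the true ground state and hence the current. We then show that strong repulsion can violate the rule in its original zero-flux form, and that a weak bond restores it. We end with an estimate for an InAs ring.

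Consider $M$ electrons, $M$ odd, with angular coordinates $\theta_j$ and Hamiltonian
\begin{equation}
H=\sum_{j=1}^{M}\Big\{\frac{\hbar\omega_0}{2}
\Big[-i\frac{\partial}{\partial\theta_j}+\phi+{\bf A}(\theta_j)\cdot\boldsymbol\sigma_j\Big]^2
+{\bf B}(\theta_j)\cdot\boldsymbol\sigma_j\Big\}+V(\theta_1,\dots,\theta_M).
\label{ham}
\end{equation}
Here $\phi$ is the AB flux in units of the flux quantum. The smooth periodic functions ${\bf A}$ and ${\bf B}$ describe the SO interaction and the Zeeman coupling, and $B$ will denote the overall amplitude of ${\bf B}$. The potential $V$ is any real, continuous, periodic and symmetric function of the coordinates. It contains the disorder and the interaction, which may have either sign and any strength or range. We write $E(\phi)$ for the ground-state energy and $J=\partial E/\partial\phi$ for the current, which is $\hbar\omega_0$ times the dimensionless current of Ref.~\cite{qys}.

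Following Ref.~\cite{meir}, let the SU(2) matrix $R(\theta)$ solve $R'=-i{\bf A}\cdot\boldsymbol\sigma R$, with $R(0)$ chosen so that $R(0)^{-1}R(2\pi)=e^{-2\pi i\gamma\sigma_z}$. This defines the AC flux $\gamma$, and $R\sigma_zR^\dagger={\bf n}\cdot\boldsymbol\sigma$ defines the SO axis ${\bf n}(\theta)$. Extracting a factor $e^{-i\phi\theta}R(\theta)$ for each electron turns Eq.~(\ref{ham}) into $H_0+H_Z$, with
\begin{equation}
H_0=-\frac{\hbar\omega_0}{2}\sum_j\frac{\partial^2}{\partial\theta_j^2}+V,
\qquad H_Z=b\,m+H_\perp .
\label{reduced}
\end{equation}
An electron with spin $\mu=\pm$ along ${\bf n}$ now acquires the phase $e^{2\pi i(\phi+\mu\gamma)}$ when it circles the ring. The populations $N_\pm$ are conserved by $H_0$, and $m=N_+-N_-$ is odd. The transverse Zeeman term $H_\perp$ changes $m$ by $\pm2$. We have assumed that $b={\bf B}\cdot{\bf n}$ is independent of $\theta$, as it is for all axially symmetric fields. In particular, the ring of Ref.~\cite{qys} has ${\bf A}=\alpha(\sin\chi_1{\bf e}_r+\cos\chi_1{\bf e}_z)$ and ${\bf B}=\frac12\hbar\omega_B(\sin\chi_2{\bf e}_r+\cos\chi_2{\bf e}_z)$, for which
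\begin{equation}
\gamma=p+\tfrac12,\qquad b=\frac{\hbar\omega_B\,q}{2p},
\label{qysring}
\end{equation}
with $p=(\alpha^2-\alpha\cos\chi_1+\frac14)^{1/2}$ and $q=\alpha\cos(\chi_1-\chi_2)-\frac12\cos\chi_2$. For $\sin2\pi\gamma\ne0$ we put
\begin{equation}
\nu=(-1)^{(M-1)/2},\qquad s=\nu\,{\rm sgn}(\sin2\pi\gamma).
\end{equation}
The parity rule of Ref.~\cite{qys} then reads
\begin{equation}
{\rm sgn}\,J=-s\,{\rm sgn}\,b\qquad\text{for }\phi=0\text{ and small }B.
\label{rule}
\end{equation}

We treat in parallel the tight-binding ring of $L\ge3$ sites, for which
\begin{equation}
H_0=-\sum_{\mu}\Big[\sum_{x=1}^{L-1}t_x\,c^\dagger_{x\mu}c_{x+1,\mu}
+t_L\,e^{2\pi i(\phi+\mu\gamma)}c^\dagger_{L\mu}c_{1\mu}+{\rm h.c.}\Big]+V(n_1,\dots,n_L).
\label{lattice}
\end{equation}
The hoppings $t_x>0$ are arbitrary, $V$ is any real function of the site occupations $n_x=0,1,2$, and $M\le2L-3$. The Zeeman term is an on-site term of the form given in Eq.~(\ref{reduced}). In both models let $E_m(\phi,\gamma)$ be the lowest eigenvalue of $H_0$ in the sector $m$.

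We begin with the lattice. In each basis state, place the $+$ creation operators before the $-$ operators and order each group by position. A hop across a bond $x<L$ then has matrix element $-t_x$. A hop from site $1$ to site $L$ passes $N_\mu-1$ operators and has matrix element $-t_Lz_\mu$, where
\begin{equation}
z_\mu=(-1)^{N_\mu-1}e^{2\pi i(\phi+\mu\gamma)}.
\label{z}
\end{equation}
Let $\epsilon_m=\epsilon_{-m}$ be the lowest eigenvalue of the matrix obtained by setting $z_+=z_-=1$. Its off-diagonal elements are nonpositive and connect all configurations of the sector. By the Perron-Frobenius theorem, $\epsilon_m$ is simple and has a strictly positive eigenvector. Replacing any wave function $\psi$ by $|\psi|$ gives the diamagnetic inequality \cite{leggett,nakano1,waintal}
\begin{equation}
E_m(\phi,\gamma)\ge\epsilon_m .
\label{dia}
\end{equation}
Equality holds if and only if $z_\mu=1$ for each species with $0<N_\mu<L$. Indeed, equality requires $|\psi|$ to be the positive eigenvector and the phase of $\psi$ to cancel the phase of every hop. The product of the hopping phases along any closed sequence of configurations is then 1. For $0<N_\mu<L$ there is a closed sequence in which the last bond is crossed just once, by an electron of spin $\mu$, so $z_\mu=1$.

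Inequality (\ref{dia}) does not say which sector is lowest. For odd $M$ the spin-raising operator cannot be used to compare sectors, because $z_+=z_-=1$ means periodic boundary conditions for one species and antiperiodic ones for the other. We now prove that nevertheless
\begin{equation}
\epsilon_1<\epsilon_3<\epsilon_5<\cdots
\label{order}
\end{equation}
for every $V$. The first step counts orientations of space-time curves, in the spirit of the loop representations of Refs.~\cite{al,an}. Oriented curves of singly occupied sites have also been used by Grover to bound the spin gap of the attractive Hubbard model \cite{grover}.

Set $z_\pm=1$ and $K=c-H_0$, with $c$ larger than every value of $V$, so that all elements of $K$ are nonnegative. Let $Z_m(r)$ be the sum of all elements of $K^r$ in the sector $m$, whose dimension is $d_m$. The norm of $K$ in this sector is $c-\epsilon_m$, and the normalized Perron-Frobenius eigenvector has components between 0 and 1. Hence
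\begin{equation}
(c-\epsilon_m)^r\le Z_m(r)\le d_m\,(c-\epsilon_m)^r .
\label{growth}
\end{equation}
The quantity $Z_m(r)$ is a sum over sequences of configurations at times $\tau=0,\dots,r$, in which each step either changes nothing or moves one electron across a bond. The weight $W$ of a sequence is a product of factors $c-V$ and $t_x$. It depends only on the occupations $n_x(\tau)$, which we call the charge history.

Fix a charge history. To recover the sequence we must give a spin $\mu(x,\tau)$ to each point with $n_x(\tau)=1$. At a site not involved in the step $\tau\to\tau+1$, the spin is unchanged. A hop from $x$ to $y$ imposes exactly one condition, which depends on how $(n_x,n_y)$ changes:
\begin{equation}
\begin{array}{ll}
(1,0)\to(0,1):\quad&\mu(y,\tau+1)=\mu(x,\tau),\\
(2,1)\to(1,2):&\mu(x,\tau+1)=\mu(y,\tau),\\
(1,1)\to(0,2):&\mu(x,\tau)=-\mu(y,\tau),\\
(2,0)\to(1,1):&\mu(x,\tau+1)=-\mu(y,\tau+1).
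\end{array}
\end{equation}
Join by a line any two points related by one of these conditions, including those at uninvolved sites. Each point lies on exactly one line from each adjacent step. The lines therefore form disjoint curves, which are either closed or end at $\tau=0$ or $r$. A curve reverses its direction in time exactly where the spin is reversed. Thus the allowed spin assignments are the orientations of the curves, with $\mu=+$ on the forward portions and $\mu=-$ on the backward ones.

Now evaluate $m$ at $\tau=0$. Each of the $k$ curves that run from $\tau=0$ to $\tau=r$ contributes $\pm1$, according to its orientation. Each of the $\ell$ other curves contributes zero, since it has either no end at $\tau=0$ or two ends of opposite spin. So $k$ is odd and
\begin{equation}
Z_m(r)=\sum_{\text{charge histories}}W\,2^{\ell}\binom{k}{(k+m)/2},
\label{loops}
\end{equation}
where the binomial coefficient vanishes for $|m|>k$. For $m\ge1$ this coefficient does not increase with $m$, so $Z_m(r)\ge Z_{m+2}(r)$. Taking $r$th roots in Eq.~(\ref{growth}) and letting $r\to\infty$ gives $\epsilon_m\le\epsilon_{m+2}$.

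To make the inequality strict we use the fact that it holds for every $V$. Replace $V$ by $V+\lambda Q$, where $Q$ is any real function of the occupations. The difference $\epsilon_{m+2}-\epsilon_m$ is nonnegative for both signs of $\lambda$, and it is differentiable because both eigenvalues are simple. If it vanished at $\lambda=0$, its derivative would vanish too, and the Hellmann-Feynman theorem would give
\begin{equation}
\langle Q\rangle_m=\langle Q\rangle_{m+2}
\label{hf}
\end{equation}
in the two ground states. Let $Q$ be the projector on the configurations with $(M-m)/2$ doubly occupied sites. The sector $m$ contains such configurations, so the left side is positive. The sector $m+2$ has too few $-$ electrons to contain any, so the right side is zero. This contradiction proves Eq.~(\ref{order}). The same proof applies to the open chain $t_L=0$, where it gives the Lieb-Mattis ordering.

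Both Eq.~(\ref{dia}) and Eq.~(\ref{order}) carry over to the continuum. Let $\Omega$ be the convex region in which the coordinates of each species satisfy $\theta_1<\dots<\theta_{N_\mu}<\theta_1+2\pi$. A wave function is determined by its restriction to $\Omega$. This restriction vanishes on the boundary, and is multiplied by $z_\mu$ under the shift $(\theta_1,\dots,\theta_{N_\mu})\to(\theta_2,\dots,\theta_{N_\mu},\theta_1+2\pi)$ of the species $\mu$. Define $\epsilon_m$ by $z_\pm=1$ as before. Equation (\ref{dia}) follows from
\begin{equation}
|\nabla\psi|^2=\big|\nabla|\psi|\big|^2+|\psi|^2|\nabla\arg\psi|^2 .
\end{equation}
A nonnegative ground state for $z_\pm=1$ is strictly positive in $\Omega$ by Harnack's inequality, and the ground state is therefore unique. Equality in Eq.~(\ref{dia}) forces $\arg\psi$ to be constant in $\Omega$, and so $z_\mu=1$ for each species present.

For the ordering, discretize $H_0$ on $L$ sites with $t_x=t=\hbar\omega_0L^2/8\pi^2$ and add the constant $2Mt$. Since $V$ is symmetric, its lattice values depend only on the occupations. A plane wave of momentum $|k|\le L/2$ has kinetic energy $4t\sin^2(\pi k/L)$. This tends to $\hbar\omega_0k^2/2$ and is at least $2\hbar\omega_0k^2/\pi^2$. Hence a state of bounded energy has weight $O(k_0^{-2})$, uniformly in $L$, outside the finite-dimensional space in which all $|k|\le k_0$. As $V$ is bounded, restriction to this space changes $\epsilon_m$ by $O(k_0^{-1})$, on the lattice and in the continuum alike. Within this space the lattice matrix elements of $V$ are Riemann sums for the continuum ones. The lattice values of $\epsilon_m$ thus converge to the continuum values, and $\epsilon_m\le\epsilon_{m+2}$ holds for every continuous $V$.

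If these two continuum energies were equal, Eq.~(\ref{hf}) would hold for all continuous symmetric $Q$. The two ground states would then have the same spin-summed probability density, which is continuous by elliptic regularity. Take a configuration with $(M-m)/2$ coincident pairs and otherwise distinct positions. In the sector $m$ each pair can be given opposite spins, so the density is positive. In the sector $m+2$ some pair must have equal spins, so the density vanishes. This proves Eq.~(\ref{order}) in the continuum.

We now let the AC flux be $\gamma=1/4$ (mod $1/2$). Since $N_+$ and $N_-$ have opposite parity, the two phases in Eq.~(\ref{z}) become equal. For $m=\pm1$ they are
\begin{equation}
z_+=z_-=i\,m\,s\,e^{2\pi i\phi},
\end{equation}
and they equal 1 exactly when $\phi=-ms/4$ (mod 1). All other sectors lie strictly above $\epsilon_1$ at every flux, by Eqs.~(\ref{dia}) and (\ref{order}). We conclude that {\it at $B=0$, for every $V$, the energy $E(\phi)$ attains its minimum $\epsilon_1$ at $\phi=\pm1/4$ (mod 1) and nowhere else. The ground state there is nondegenerate, with}
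\begin{equation}
m=\mp s\qquad\text{at }\phi=\pm\tfrac14 .
\label{spin}
\end{equation}

Next we switch on the Zeeman coupling. A nondegenerate level is analytic in $B$ near zero \cite{kato}, and $H_\perp$ has no expectation value in a state of definite $m$. Therefore $E(\pm\frac14)=\epsilon_1\mp sb+O(B^2)$. Time reversal maps $(\phi,B)$ to $(-\phi,-B)$, so the difference of these two energies is odd in $B$. As $E$ is a Lipschitz function of $\phi$, this difference is the integral of the current. We obtain
\begin{equation}
\bar J\equiv2\int_{-1/4}^{1/4}J\,d\phi
=2\big[E(\tfrac14)-E(-\tfrac14)\big]
=-4sb+O(B^3)
\label{main}
\end{equation}
{\it for every odd $M$, every disorder and every interaction in Eq.~(\ref{ham}) or (\ref{lattice})}. In ordinary units the mean current has magnitude $2e/h$ times the Zeeman splitting $2|b|$. Its direction is that of the parity rule (\ref{rule}), and reverses whenever two electrons are added. For the fields of Ref.~\cite{qys}, $\bar J=-2s\hbar\omega_Bq/p$ to first order.

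The AB flux behaves differently. At $B=0$ we have shown that $E(\pm\frac14)<E(0)$. The current averaged between $0$ and $\pm1/4$ therefore has the sign opposite to that of the flux for all odd $M$. Both halves of the distinction drawn in Ref.~\cite{qys} thus hold, in integrated form, at any interaction strength.

The coefficient in Eq.~(\ref{main}) is stable. The integer $m$ is conserved at every $\gamma$ and the levels are continuous in $\gamma$. Hence Eqs.~(\ref{spin}) and (\ref{main}) hold unchanged in an open interval around $\gamma=1/4$, whose width depends on the ring. At temperature $T$ the free energy replaces $E$, and the term linear in $B$ becomes $4b\langle m\rangle$, with the thermal average taken at $\phi=1/4$ and $B=0$. The correction to Eq.~(\ref{main}) is then of relative order $e^{-\Delta_0/k_BT}$, where $\Delta_0$ is the gap at quarter flux. It is not necessary for $k_BT$ to be below the Zeeman splitting.

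We next show that neither the flux average nor the condition on $\gamma$ can simply be removed. Take the clean Hubbard ring, with $t_x=t$, $V=U\sum_xn_x(n_x-1)/2$, $M<L$ and $H_\perp=0$. As $U\to\infty$, its low-lying levels and spectral subspaces converge to those of the hopping term restricted to states without double occupancy. We solve this limit by the usual separation of charge and spin \cite{kus,yf}.

Label a state by the ordered positions and the sequence of spins. Only the hop across the last bond affects the spins. It shifts them cyclically and supplies the phase $e^{2\pi i(\phi+\mu\gamma)}$, with no fermion sign because $M$ is odd. The resulting unitary operator $S$ on spin sequences obeys $S^M=e^{2\pi i(M\phi+m\gamma)}$. Where $S=e^{2\pi i\eta}$ with $|\eta|\le1/2$, the system consists of $M$ spinless fermions in the flux $\eta$. Their lowest energy is
\begin{equation}
e(\eta)=-2t\,\frac{\sin(\pi M/L)}{\sin(\pi/L)}\cos\frac{2\pi\eta}{L},
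\end{equation}
which increases strictly with $|\eta|$. For $|m|<M$ the sequence $+\cdots+-\cdots-$ has $M$ distinct shifts, so all $M$ roots occur as eigenvalues of $S$. For $m=\pm M$ only $\eta=\phi\pm\gamma$ (mod 1) occurs. Writing $\|y\|$ for the distance from $y$ to the nearest integer, we have
\begin{equation}
\lim_{U\to\infty}E_m=
\begin{cases}
e\big(\|M\phi+m\gamma\|/M\big),&|m|<M,\\
e\big(\|\phi\pm\gamma\|\big),&m=\pm M.
\end{cases}
\label{hard}
\end{equation}

First let $\phi=0$ and $0<\gamma<1/(M+1)$. Then $\|m\gamma\|>\gamma$ for $3\le|m|\le M$, so the ground states at large $U$ have $m=\pm1$. For $M=3$ the same is true for all $0<\gamma<1/2$, since $e(\gamma/3)<e(\gamma)$. The eigenvectors of $S$ are independent of $\phi$, and $\partial H_0/\partial\phi$ is independent of $U$. The current of every ground state therefore tends to $m\,e'(\gamma/M)$, with $e'(\gamma/M)>0$. A weak Zeeman coupling selects $m=-{\rm sgn}\,b$, so ${\rm sgn}\,J=-{\rm sgn}\,b$ for all odd $M$. {\it Strong repulsion thus reverses the zero-flux rule (\ref{rule}) for $M=4N+3$.} For $M=3$ it does so even at $\gamma=1/4$, where Eq.~(\ref{main}) holds.

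Second, let $\gamma=\frac14+\kappa$ with $\kappa$ irrational and $|\kappa|<1/4$. At $\phi=-s/4$ we have $M\phi+m\gamma=(m-1)/4+m\kappa$ (mod 1). Its distance from the integers is $|\kappa|$ for $m=1$, and is larger for $m=-1$. There is an odd $j\ge3$ such that
\begin{equation}
\frac{1}{2(j+1)}<|\kappa|<\frac{1}{2(j-1)},
\qquad\text{that is,}\qquad\big|\tfrac12-j|\kappa|\big|<|\kappa| .
\end{equation}
One of the two values $m=\pm j$ equals 3 modulo 4, and for it the distance is $|\frac12-j|\kappa||$. For $M>j$ this sector lies below both $m=\pm1$. Moreover the limits (\ref{hard}) are all distinct. Two equal limits would require $(m-m')\gamma$ or $2M\phi+(m+m')\gamma$ to be an integer, which is impossible for $m\ne m'$ since $\gamma$ is irrational and $2M\phi$ is half an odd integer. At large $U$ the ground level at $\phi=1/4$ hence has a definite $m_*$ with $|m_*|\ge3$, and $\bar J=4m_*b$ for small $b$. {\it For every irrational $\gamma$, however close to $1/4$, there is therefore a Hubbard ring that violates Eq.~(\ref{main}).}

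A weak bond removes both restrictions. Return to the general lattice (\ref{lattice}) and write $t_L=t$. At $t=0$ the ground level is the doublet $m=\pm1$, by Eq.~(\ref{order}). Let $\Delta>0$ be the gap above it. The last bond contributes $-t\sum_\mu(z_\mu a_\mu+z_\mu^{-1}a_\mu^\dagger)$, where $a_\mu$ moves an electron of spin $\mu$ from site 1 to site $L$ with matrix element 1. Let $w_\mu=\langle a_\mu\rangle$ in the $m=1$ ground state of the open chain, and $w=w_++w_-$. This state is strictly positive, so $0<w\le2$. To first order in $t$,
\begin{equation}
E_1=E_1|_{t=0}-2\nu t\,\big[w_+\cos2\pi(\phi+\gamma)-w_-\cos2\pi(\phi-\gamma)\big].
\label{first}
\end{equation}
Exchange of the spin labels and complex conjugation give $E_{-1}(\phi,\gamma)=E_1(\phi,-\gamma)=E_1(-\phi,\gamma)$. So $E_1-E_{-1}$ vanishes when $t$, $\sin2\pi\phi$ or $\sin2\pi\gamma$ does, and we may write
\begin{equation}
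E_1-E_{-1}=\nu\,t\,\sin2\pi\phi\,\sin2\pi\gamma\;G(t,\phi,\gamma),
\qquad G(0,\phi,\gamma)=4w,
\label{G}
\end{equation}
where the value at $t=0$ follows from Eq.~(\ref{first}).

To control all higher orders, take complex parameters with $|t|\le\Delta/25$ and $|{\rm Im}\,\phi|,|{\rm Im}\,\gamma|\le1/4\pi$. Then $|z_\mu^{\pm1}|<2.72$, and the bond term has norm less than $4\times2.72\,|t|<\Delta/2$. Each of $E_{\pm1}$ is therefore analytic and stays within $\Delta/2$ of its value at $t=0$ \cite{kato}. It follows that $G$ is analytic, and periodic in $\phi$ and $\gamma$. Where all three bounds on the parameters are attained, $|G|\le25/\sinh^2(1/2)<100$, and the maximum principle extends this bound to the whole domain. The Schwarz lemma in the variable $t$ now gives $|G-4w|\le5000\,|t|/\Delta$. Thus $G>0$ for all real $\phi$ and $\gamma$ provided that
\begin{equation}
0<t_L<w\Delta/1250 .
\label{weak}
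\end{equation}
In this range no level moves by more than $4t_L$, so $E_{\pm1}$ remain the two lowest levels, separated from the rest by more than $\Delta/2$. We have not tried to optimize the constant.

{\it Under the condition (\ref{weak}), Eqs.~(\ref{spin}) and (\ref{main}) hold for every $V$ and every $\gamma$ with $\sin2\pi\gamma\ne0$, and so does the zero-flux rule (\ref{rule}).} The first two statements follow from Eq.~(\ref{G}), which shows that the ground state has $m=-s\,{\rm sgn}(\sin2\pi\phi)$. For the third, differentiate Eq.~(\ref{G}) at $\phi=0$. The states of the Kramers doublet carry the currents $msJ_F$, with $J_F=\pi t_L|\sin2\pi\gamma|\,G(t_L,0,\gamma)>0$. The current operator conserves $m$, so it is diagonal in the doublet. The Zeeman term has diagonal elements $mb$ and an off-diagonal element $b_\perp$ proportional to $B$. For small $B$ and $\phi$, and for $k_BT\ll\Delta$, degenerate perturbation theory gives to leading order
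\begin{equation}
\langle J\rangle=-sJ_F\,\frac{b+sJ_F\phi}{\varepsilon}\tanh\frac{\varepsilon}{k_BT},
\qquad\varepsilon=\big[(b+sJ_F\phi)^2+|b_\perp|^2\big]^{1/2}.
\label{tanh}
\end{equation}
At $\phi=0$ and $T=0$ this has a nonzero limit as $B\to0^+$ with $b\ne0$, and its sign is given by Eq.~(\ref{rule}). Equation (\ref{tanh}) extends Eq.~(9) of Ref.~\cite{qys} to interacting, disordered rings. The interaction and the disorder enter only through $J_F$ and $b_\perp$.

For orientation we apply Eq.~(\ref{main}) to the InAs ring considered in Ref.~\cite{qys}, which has radius $1\,\mu$m, $\chi_1=\pi/2$, $\alpha=1.8$ and $g=15$. Reducing $\alpha$ by about 7\%, to $\sqrt{45}/4\approx1.68$, gives $p=7/4$ and hence $\gamma=1/4$ (mod 1). In a perpendicular magnetic field $\mathcal B$, Eq.~(\ref{qysring}) gives $|b|=g\mu_B\mathcal B/7$. The mean current is then $(4/7)g\mu_B\mathcal B\,e/h$, or about $19\,$nA per tesla. One flux period is only $1.3\,$mT, so at $30\,$mT the Zeeman term is nearly constant over a period, and the mean current is about $0.6\,$nA. The Zeeman splitting and $k_BT$ should be small compared with $\Delta_0$, which is about $0.1\,$meV for free electrons in this ring. Strong repulsion reduces $\Delta_0$, and our proof shows only that it remains positive.

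To summarize, we have proved that an AC flux of a quarter quantum fixes the optimal AB flux and the ground-state spin of any odd number of interacting electrons on a disordered ring. The flux-averaged current induced by the Zeeman coupling is then quantized, and its direction alternates between $M=4N+1$ and $4N+3$. At zero flux the alternation can be destroyed by strong repulsion, but it holds for every interaction once the ring contains a sufficiently weak bond.

\end{document}
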